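# Anomalous scaling and a sharp threshold for gyrotactic clustering in random flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the attractor dimension of slow gyrotactic swimmers depends on their speed in a smooth, three-dimensional, white-in-time random flow, without expanding in the reorientation time. The known quadratic law is replaced by a power law with exponent $\alpha<2$, fixed by an explicit eigenvalue problem. The amplitude is proportional to $\cot(\pi\alpha/2)$ and changes sign at $\alpha=1$. The Lyapunov dimension therefore crosses the dimension of space at a finite reorientation time, equal to about $0.254$ Lyapunov times of the flow.

---

Small-scale patchiness controls how often plankton cells meet each other and their predators [1]. Many motile algae are bottom-heavy and swim in a direction set by gravitational and viscous torques, a behavior called gyrotaxis [2]. De Lillo, Boffetta and Cencini found numerically that such cells form fractal clusters in turbulence, and explained this by an effective compressibility of fast-orienting cells [3]. Later theories obtained a fractal codimension quadratic in the swimming speed, for fast orientation [1,4] or at low order in the Kubo number [5]; see [6] for a review. Gustavsson *et al.* [5] noticed that orientation gradients develop caustic singularities, which invalidate their expansion when orientation is slow. These theories give neither the effect of the singularities on the dimension nor the point at which clustering ends.

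In this Letter we solve both problems for slow swimmers in a white-in-time flow. Rare overturning events dominate the small-speed limit however fast the orientation is, and they produce an anomalous exponent and a sharp threshold. The mechanism is related to the singularity of Lyapunov exponents found by Derrida and Hilhorst for positive $2\times2$ random matrices [7,8]. Their results do not cover the present five-dimensional problem with couplings of random sign, so we give a full proof.

We take spherical cells in the gravity-dominated regime of [3], with speed $v_s$ and reorientation time $B$:

$$
\dot{\mathbf X}=\mathbf u+v_s\mathbf p,\qquad 
\dot{\mathbf p}=\frac{\hat{\mathbf z}-p_z\mathbf p}{2B}+\frac12\boldsymbol\omega\times\mathbf p. \tag{1}
$$

The velocity is a smooth Kraichnan field [9]. It is centered, Gaussian, incompressible, homogeneous, isotropic, reflection invariant and white in time, in the Stratonovich sense. At a given point,

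$$
\langle\partial_ju_i(t)\,\partial_lu_k(t')\rangle=\frac\lambda3\,(4\delta_{ik}\delta_{jl}-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{jk})\,\delta(t-t'), \tag{2}
$$

where $\lambda$ is the Lyapunov exponent of tracers. The gradient of the vorticity $\boldsymbol\omega$ has the same covariance divided by $\ell^2$, which defines a length $\ell$. The swimming and stability numbers are $\Phi=v_s/(\lambda\ell)$ and $\Psi=\lambda B$. We set $\lambda=\ell=1$.

Attach to the cell an orthonormal frame $(e_1,e_2,e_3=\mathbf p)$ rotating with angular velocity $\boldsymbol\omega/2+\mathbf p\times\hat{\mathbf z}/(2B)$. Let $n\in S^2$, $\xi\in\mathbb R^3$ and $\eta\in\mathbb R^2$ be the components of $\hat{\mathbf z}$, $\delta\mathbf X$ and $\Phi\,\delta\mathbf p$ in this frame. Linearizing (1) gives

$$
d\xi=dS\circ\xi+(\Omega\xi+\iota\eta)\,dt,\qquad d\eta=-a\eta\,dt+\Phi\,dW\,\xi. \tag{3}
$$

Here $a=n_3/(2\Psi)$, $\Omega\xi=(n\times e_3)\times\xi/(2\Psi)$, and $\iota$ is the inclusion $\mathbb R^2\subset\mathbb R^3$. The matrix $dS/dt$ is the strain, and $dW_{ij}/dt=(e_3\times e_i)\cdot\partial_j\boldsymbol\omega/2$ for $i=1,2$.

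By symmetry, strain, vorticity and vorticity gradient at one point are uncorrelated. The Itô corrections due to the displacement of the cell have the form $\langle\mathbf u\cdot\nabla F\rangle$, with $F$ a derivative of $\mathbf u$, and vanish by homogeneity and incompressibility. Hence $S$ and $W$ are Brownian motions, independent of each other and of $n$, and the covariance of $W$ is nondegenerate. The vector $n$ is a reversible diffusion with generator

$$
L_n=\tfrac5{12}\,(\Delta+K\nabla n_3\cdot\nabla),\qquad K=\frac6{5\Psi}, \tag{4}
$$

and has the Fisher distribution $\propto e^{Kn_3}$ [4,10].

Let $\lambda_1\ge\dots\ge\lambda_5$ be the Lyapunov exponents of (3), and $\Sigma_k=\lambda_1+\dots+\lambda_k$. For every $\Phi$, phase-space volume contracts at the rate

$$
\Sigma_5=-2\kappa,\qquad \kappa=\langle a\rangle=\tfrac5{12}(K\coth K-1). \tag{5}
$$

As in [5], we measure clustering by the Lyapunov dimension $D_L=k+\Sigma_k/|\lambda_{k+1}|$, where $k$ is the largest index with $\Sigma_k\ge0$. It is the standard expression for the information dimension of a random attractor, and $D_L<3$ is the usual criterion for fractal clustering in space [3,11].

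The anomalous exponent comes from the dynamics (3) at $\Phi=0$. There $\eta_t=e^{-A_t}\eta_0$ with $A_t=\int_0^ta$, and vectors with $\eta=0$ evolve by a matrix $J_t$ of unit determinant. For a fixed vector $y$, Itô's formula and (2) show that $\ln|J_ty|$ is a Brownian motion with drift $1$ and variance $2t/3$, independent of $n$ and of the direction of $J_ty$. The same holds for $J_t^{-\mathsf T}$. The exponents at $\Phi=0$ are thus $1,0,-1,-\kappa,-\kappa$.

Conjugating $L_n-sa$ by $e^{Kn_3/2}$ gives $-\frac5{12}H_s$, where

$$
H_s=-\Delta+\tfrac14K^2(1-n_3^2)+(s-1)Kn_3 \tag{6}
$$

acts on the sphere. Let $E(s)$ be its lowest eigenvalue. The Feynman–Kac formula yields, for $s>0$ and uniformly in $n_0$,

$$
\big\langle(e^{-A_t}\|J_t^{-1}\|)^s\big\rangle\lesssim e^{\Lambda(s)t},\qquad 
\Lambda(s)=\tfrac13s(s+3)-\tfrac5{12}E(s). \tag{7}
$$

The function $\Lambda$ is strictly convex, with $\Lambda(0)=0$ and $\Lambda'(0)=1-\kappa$. Reflecting $n_3$ shows that $E(s)=E(2-s)$, so $E(2)=0$ and $\Lambda(2)>0$. Whenever $\kappa>1$ there is therefore a unique $\alpha\in(0,2)$ with

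$$
E(\alpha)=\tfrac45\,\alpha(\alpha+3). \tag{8}
$$

The condition $\kappa>1$ reads $K\coth K>17/5$, that is $\Psi<\Psi_*\simeq0.354$. Moreover, $\alpha>1$ exactly when $E(1)>16/5$. The oblate spheroidal eigenvalue $E(1)$ increases strictly from $0$ to $\infty$ with $K$, so this holds exactly below a threshold $\Psi_c<\Psi_*$. Expanding in the first even Legendre polynomials gives $K_c\simeq4.72$, or $\Psi_c\simeq0.254$.

Our main result is the following. *For every fixed $\Psi<\Psi_*$ there is a constant $C=C(\Psi)>0$ such that, as $\Phi\to0$,*

$$
\lambda_1+\lambda_2+\lambda_3=\Big[C\cot\frac{\pi\alpha}2+o(1)\Big]\Phi^\alpha. \tag{9}
$$

*In the same limit the Lyapunov dimension satisfies*

$$
\begin{aligned}
3-D_L&\sim C\,|\cot(\pi\alpha/2)|\,\Phi^\alpha, &&\Psi<\Psi_c\quad(1<\alpha<2),\\
D_L-3&\sim \kappa^{-1}C\cot(\pi\alpha/2)\,\Phi^\alpha, &&\Psi_c<\Psi<\Psi_*\quad(0<\alpha<1),\\
\liminf D_L&>3, &&\Psi>\Psi_*.
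\end{aligned} \tag{10}
$$

To prove it, we first show that the response of position to orientation has a power-law tail. We then show that this tail controls the growth of three-dimensional volumes. Unless stated otherwise, $\Psi<\Psi_*$. Constants in $\lesssim$ may depend on $\Psi$ and on the order of a moment, but not on $\Phi$, time or the initial state. The letter $N$ denotes positive random variables that depend on the noise in a bounded time interval and have all moments bounded, uniformly in $\Phi\le1$ and in the state at the start of that interval. Norms of propagators of (3) over such an interval, and of their inverses, are of this kind.

We begin with the response, which is the stationary $3\times2$ matrix

$$
Y_t=\int_t^\infty e^{A_t-A_u}J_tJ_u^{-1}\,\iota\,du. \tag{11}
$$

It is independent of $W$. Splitting the integral into unit intervals and using (7) gives $\langle|Y_t|^s\mid n_t\rangle\lesssim1$ for all $s<\alpha$. At $\Phi=0$ the vector $\xi_t+Y_t\eta_t$ evolves by $J_t$, so $Y$ converts a difference in orientation into an equivalent displacement.

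Volumes are described by trivectors $\phi=(\phi^0,\phi^1,\phi^2)\in\wedge^3\mathbb R^5$, graded by the number of $\eta$ factors. Let $\mathbf e=(1,0,0)$ represent the space $\eta=0$. Write $M(t,t')$ for the propagator of $\phi$, and $U(t,t')$ for its value at $\Phi=0$. Then $U\mathbf e=\mathbf e$, and $U(t,0)$ is block triangular with diagonal blocks $1$, $e^{-A_t}J_t^{-\mathsf T}\otimes I_2$ and $e^{-2A_t}J_t$.

The $s$-th moment of the last block grows at most at the rate $\frac13s(s+3)-\frac5{12}E(2s)$, which by (8) is negative at $s=\alpha/2$. Fix $s_0\in(\alpha/2,\min(\alpha,1))$ at which it is still negative. Write $U$ as a product of unit-time triangular matrices and expand. Subadditivity of $x^{s_0}$ and the Markov property bound the off-diagonal blocks by geometric series. Thus

$$
\langle\|U(t,0)\|^{s_0}\rangle\lesssim1,\qquad \langle|\psi_t|^{s_0}\mid n_t\rangle\lesssim1, \tag{12}
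$$

where $\psi_t=\lim_{u\to\infty}U(u,t)^{\mathsf T}\mathbf e$. If $\phi$ is the wedge of the columns of a $5\times3$ matrix with blocks $\xi,\eta$, then $\psi_t\cdot\phi=\det(\xi+Y_t\eta)$. In particular the $2\times2$ minors of $Y$ have a finite moment of order $s_0$.

We next establish a tail law of Kesten–Goldie type [12]. Let $\nu_h$ be $h^{-\alpha}$ times the law of $(n_0,hY_0)$. We claim that

$$
P(|Y_0|>x)\lesssim x^{-\alpha},\qquad \nu_h\to\nu\ne0\quad(h\to0), \tag{13}
$$

with vague convergence on $\{Y\neq0\}$.

Since $n$ is reversible, $(n,Y)$ is a diffusion in reversed time, with $dY=dS\circ Y-(\Omega+a)Y\,dt+\iota\,dt$. Let $L_0$ be its generator without the source $\iota$. Let $f(n)>0$ be the principal eigenfunction of $L_n-\alpha a$, and let $y$ be the $i$-th column of $Y$. By (8), $w=f(n)|y|^\alpha$ satisfies $L_0w=0$. Its quadratic variation rate $\Gamma_w$ lies between two positive multiples of $w^2$.

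Take a smooth bump $\zeta\ge0$ of unit integral, positive exactly on $(1,2)$. Define $\chi_x$ by $\chi_x''(w)=\zeta(w/x)/x$ and $\chi_x=0$ for $w\le x$, and put $j(x)=\frac12\langle\chi_x''(w)\Gamma_w\rangle$. This flux is comparable to $x\langle\zeta(w/x)\rangle$. The function $\chi_x-\chi_{x'}$ is constant for large $w$, so the generator applied to it has zero stationary average. Differentiating this identity in $x'$ gives

$$
j'(x)=x^{-2}\big\langle\zeta(w/x)\,w\,\partial w/\partial y_i\big\rangle,\qquad |j'(x)|\lesssim x^{-1-1/\alpha}j(x).
$$

Since $y\not\equiv0$, the flux is positive somewhere. Gronwall's inequality then gives $j(x)\to j_\infty\in(0,\infty)$, and dyadic summation gives the bound in (13).

Now let $\nu$ be a subsequential limit of $\nu_h$. The rescaled source is of order $h$, so $L_0^*\nu=0$. Because $2s_0>\alpha$, the bound on minors confines $\nu$ to rank-one matrices $y\theta^{\mathsf T}$ with $|\theta|=1$; we count the two signs of $(y,\theta)$ equally. The direction $\theta$ is conserved by $L_0$. In the variables $n$, $\hat y$ and $\rho=\ln|y|$,

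$$
L_0=L_n+\tfrac14\Delta_{\hat y}-\Omega\hat y\cdot\nabla_{\hat y}+(1-a)\partial_\rho+\tfrac13\partial_\rho^2 .
$$

This operator is elliptic and translation invariant in $\rho$. Integrating $\nu$ against any continuous weight in $\theta$ therefore leaves a smooth density $m$ with $L_0^*m=0$. The tail bound and interior estimates give $|m|\lesssim e^{-\alpha\rho}$.

One solution is $m_0=f(n)e^{Kn_3-\alpha\rho}$. The ratio $m/m_0$ is then a bounded harmonic function of a diffusion in which $(n,\hat y)$ evolves autonomously and $\rho$ contains an independent Brownian term. Gaussian smoothing gives $|\partial_\rho(m/m_0)|\lesssim t^{-1/2}$ for every $t$. So the ratio does not depend on $\rho$, and it is constant by the maximum principle. Symmetry about $e_3$ makes $\theta$ uniform. The remaining multiplicative constant is fixed, and nonzero, because $\nu(\frac12\chi_1''\Gamma_w)=\lim_hj(h^{-\alpha})=j_\infty$. This proves (13).

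Swimming will enter through the accumulated response over a time $T$,

$$
Z=\int_0^T\mathrm{tr}(Y_t\,dW_t),\qquad T=\lceil\Phi^{-\varepsilon}\rceil,\qquad \varepsilon=s_0-\alpha/2 .
$$

Note that $T\Phi^{s_0}\to0$. Given $S$ and $n$, the variable $Z$ is centered Gaussian with variance $\sigma^2=\int_0^TQ(Y_t)\,dt$, where $Q$ is a positive definite quadratic form. We show that, for some $c>0$,

$$
P(\Phi\sigma>x)\lesssim T\Phi^\alpha x^{-\alpha},\qquad 
\frac{P(\Phi\sigma>x)}{T\Phi^\alpha}\to c\,x^{-\alpha}\qquad(x>0). \tag{14}
$$

We have $\sup_{[-1,0]}|Y|\le N(1+|Y_0|)$, so the contribution of a unit interval to $\sigma$ obeys the tail bound in (13). Subadditivity of $\min(\cdot,1)$ and $\alpha<2$ then give

$$
\langle\min(h^2\sigma^2,1)\rangle\lesssim Th^\alpha\qquad(h>0), \tag{15}
$$

which implies the first part of (14).

For the second part, differentiate in the upper limit of the integral defining $\sigma^2$ and use stationarity:

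$$
\langle1-e^{-h^2\sigma^2}\rangle=h^\alpha\!\int_0^T\!\nu_h(F_{h,t})\,dt,\qquad
F_{h,t}(n,y)=Q(y)\Big\langle e^{-h^2\int_{-t}^0Q(Y)}\Bigm|n_0=n,\ hY_0=y\Big\rangle .
$$

Here $y$ is a $3\times2$ matrix. The range $t\le1$ contributes $O(h^\alpha)$. For $t\ge1$ we have $F_{h,t}\lesssim\min(|y|^2,1)$, because $|hY|\ge|y|/N-N$ on $[-1,0]$.

In reversed time, $hY$ is the sum of a source-free solution starting from $y$ and a source term. The $L^2[0,t]$ norm of the source term has $s_0$-th moment $\lesssim th^{s_0}$. Hence, when $t\to\infty$ and $th^{s_0}\to0$, $F_{h,t}$ converges locally uniformly to a continuous function $F$. It is defined by the source-free solution on an infinite interval, and is positive for $y\ne0$. By (13), $\nu_h(F_{h,t})\to\nu(F)\in(0,\infty)$. Taking $h=\mu\Phi$,

$$
\frac{\langle1-e^{-\mu^2\Phi^2\sigma^2}\rangle}{T\Phi^\alpha}\to\nu(F)\,\mu^\alpha\qquad(\mu>0).
$$

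The continuity theorem for Laplace transforms [13] now gives (14), with $c=\nu(F)/\Gamma(1-\alpha/2)$.

To connect $Z$ with the exponents, we need to know that tangent planes stay close to $\eta=0$. For a $k$-plane $\Pi\subset\mathbb R^5$, let $\delta(\Pi)$ be the maximum of $|\eta|$ over its unit vectors. We claim that, from any initial state and at integer times,

$$
\langle\delta_t^s\rangle\lesssim e^{-c't}\delta_0^s+\Phi^s,\qquad c'=c'(s)>0. \tag{16}
$$

For $k=3$ this holds for all $s\in(0,\alpha)$. For $k=2$ it holds for some $s>0$, at *every* $\Psi$.

First let $\Phi=0$. The ratio $\delta_t/\delta_0$ is bounded by a variable of type $N$. As $\Pi_0$ approaches a plane $\Pi'$ contained in $\eta=0$, its upper limit is at most $e^{-A_t}\|(J_t|_{\Pi'})^{-1}\|$. For $k=3$, the $s$-th moment of this quantity is small at large $t$ by (7). For $k=2$, the norm equals $\|J_t|_{\Pi'}\|$ divided by the area growth of $\Pi'$. The mean logarithm of the quantity is then at most $-\kappa t+O(\sqrt t)$, so a small moment is below one at large $t$. In both cases there are $t_1$, $r<1$ and $b<1$ with $\langle\delta_{t_1}^s\rangle\le b\,\delta_0^s$ whenever $\delta_0\le r$.

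Small values of $\delta$ can be reached from every state. It suffices to check this for $k=3$. Regarding the noises as controls, we can in arbitrarily short time bring $n$ to $e_3$ and multiply $\xi$ by any $g\in SL(3)$, since exponentials of strains generate this group. If the controls are then switched off, $\delta\to0$ provided $\xi+2\Psi g^{-1}\iota\eta$ is invertible, where $(\xi;\eta)$ is a basis of the plane. Such a $g$ exists, because $g^{-1}\iota$ ranges over all injective $3\times2$ matrices and a generic 2-plane is transversal to $\Pi$. Now sample the process at multiples of $t_1$. The support theorem [14] and compactness give $l$ and $q>0$ such that, from any state, $\delta^s<r^s/2$ occurs within $l$ steps with probability at least $q$.

From $\delta_0\le r$, the supermartingale inequality bounds the probability of ever exceeding $r$ by $(\delta_0/r)^s$. The expected sum of $\delta^s$ before that happens is at most $\delta_0^s/(1-b)$. The supremum $m_*$ over initial states of the expected sum up to any finite horizon therefore satisfies

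$$
m_*\le l+(1-b)^{-1}+(1-q/2)\,m_* .
$$

It follows that the infinite expected sum lies between $\delta_0^s$ and a constant times $\delta_0^s$. One step lowers its mean by $\delta_0^s$, so it decays geometrically. This is (16) at $\Phi=0$. Swimming changes $\delta$ by at most $\Phi N$ over a fixed time. For a large fixed $t_2$ we get $\langle\delta_{t_2}^s\rangle\le\frac12\delta_0^s+O(\Phi^s)$, and iteration proves (16).

The same estimate controls logarithms of volumes. Let $\phi_0$ be a unit trivector of any 3-plane, and set $\phi_t=M(t,0)\phi_0$ and $\mathcal V_t=\psi_t\cdot\phi_t$. Since $U\mathbf e=\mathbf e$, one time step changes $\ln|\phi_t|$ by at most $(\delta_t+\Phi)N$. By (16), $\sum_{t<T}\langle\delta_t+\Phi\rangle\lesssim1$ from any initial state. Expand a power of the sum of these changes and average successively, starting from the latest time, as in Khas'minskii's lemma. Each distinct time index contributes a bounded sum, so all moments of $\ln|\phi_T|$ are bounded. At $\Phi=0$ the argument works for infinite time, and $|U(t,0)\phi_0|\to|\mathcal V_0|$. Using the Markov property at time $T$, we conclude that

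$$
\big\langle|\ln|\mathcal V_0||^m\big\rangle+\big\langle|\ln|\mathcal V_T||^m\big\rangle\lesssim1\qquad\text{for every }m\ge1. \tag{17}
$$

We can now compute $\Sigma_3$. By Furstenberg's formula [15], $\Sigma_k$ is the largest mean growth rate of $k$-volume among the stationary laws of $(n,\Pi)$. Start from a maximizing law for $k=3$, with sign chosen so that $\phi_0^0\ge0$. The ratio $|\mathcal V_t|/|\phi_t|$ is stationary, so

$$
T\,\Sigma_3=\langle\ln|\mathcal V_T/\mathcal V_0|\rangle. \tag{18}
$$

Stationarity and (16) also give $\langle\delta_0^s\rangle\lesssim\Phi^s$ for all $s<\alpha$.

Duhamel's formula reads

$$
\mathcal V_T=\mathcal V_0+\sum_{t=1}^T\psi_t\cdot[M(t,t-1)-U(t,t-1)]\,M(t-1,0)\phi_0 .
$$

The bracket equals $\Phi M_t^{(1)}$ up to an error of norm $\Phi^2N$, where $M_t^{(1)}$ is linear in $W$ and has norm of type $N$. The same formula for $M$ itself, with (12), gives $\langle\|M(t,0)-U(t,0)\|^{s_0}\rangle\lesssim T\Phi^{s_0}$ for $t\le T$.

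Replace in turn the bracket by $\Phi M_t^{(1)}$, the propagator $M(t-1,0)$ by $U(t-1,0)$, and $\phi_0$ by $\phi_0^0\mathbf e$. By the Markov property, the three errors have $s_0$-th moments of order at most $T\Phi^{2s_0}$, $T^2\Phi^{2s_0}$ and $T\Phi^{s_0}\langle\delta_0^{s_0}\rangle$. Since $\sum_t\psi_t\cdot M_t^{(1)}\mathbf e=Z$, we obtain

$$
\mathcal V_T=X+R,\qquad X=\mathcal V_0+\phi_0^0\,\Phi Z,\qquad \langle|R|^{s_0}\rangle\lesssim T\Phi^{\alpha+\varepsilon}. \tag{19}
$$

Put $\gamma=\varepsilon/4$, and let $\mathcal G$ be the event that $\mathcal V_0$ and $\phi_0^0$ are both within $\Phi^\gamma$ of $1$. It does not depend on $W$ after time $0$. Three exceptional events must be removed, and each has probability $\lesssim T\Phi^{\alpha+\gamma}$.

(i) *The complement of $\mathcal G$.* Principal angles give $|\phi_0^1|\lesssim\delta_0$ and $|\phi_0^2|+1-\phi_0^0\lesssim\delta_0^2$. Both deviations from $1$ are thus $\lesssim z+z^2$, where $z=\delta_0(1+|Y_0|)$. Given $n_0$, the two factors of $z$ are independent. The probability is therefore $\lesssim\Phi^{(1-\gamma)s}$ for any $s<\alpha$. This is $\lesssim\Phi^{\alpha-\varepsilon/2}\lesssim T\Phi^{\alpha+\gamma}$ for $s$ close to $\alpha$.

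(ii) *$\mathcal G$ holds and $|X|\le\Phi^\gamma$.* On $\mathcal G$, the conditional Gaussian density of $X$ near zero is $\lesssim\min(\Phi^2\sigma^2,1)$. The bound follows from (15).

(iii) *$|X|>\Phi^\gamma$ and $|R|>|X|/2$.* The bound follows from (19) and Markov's inequality.

Outside these events, $|\ln|\mathcal V_T/X||\le2|R/X|^{s_0}$, whose average is again $\lesssim T\Phi^{\alpha+\gamma}$. On $\mathcal G$, all moments of $\ln|X|$ are bounded, by conditional Gaussianity and (14). Together with (17), Hölder's inequality bounds the contribution of the exceptional events by $(T\Phi^{\alpha+\gamma})^{1-1/m}$. This is $o(T\Phi^\alpha)$ for large $m$.

It remains to average $\ln|X/\mathcal V_0|$ over $W$ on $\mathcal G$. The result is $g(\Phi\sigma\phi_0^0/\mathcal V_0)$, where $g(x)=\langle\ln|1+xG|\rangle$ and $G$ is standard normal. The function $H(y)=\langle\ln|G+y|\rangle$ is smooth, with $H'(y)=1/y+O(y^{-3})$ at infinity. Since $g(x)=\ln x+H(1/x)$, we have $|xg'(x)|\lesssim\min(x^2,1)$. By (15), dropping the factor $\phi_0^0/\mathcal V_0=1+O(\Phi^\gamma)$ costs $O(T\Phi^{\alpha+\gamma})$. Hölder's inequality removes the restriction to $\mathcal G$ as before. Thus

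$$
T\,\Sigma_3=\langle g(\Phi\sigma)\rangle+o(T\Phi^\alpha).
$$

Write $\langle g(\Phi\sigma)\rangle=\int_0^\infty g'(x)P(\Phi\sigma>x)\,dx$. Dominated convergence applies by (14). Integrating by parts and using the symmetry of $G$,

$$
\frac{\Sigma_3}{\Phi^\alpha}\to\frac{c\,\alpha}2\langle|G|^\alpha\rangle\int_0^\infty\frac{\ln|1-y^2|}{y^{1+\alpha}}\,dy
=\frac{\pi c}2\langle|G|^\alpha\rangle\cot\frac{\pi\alpha}2 . \tag{20}
$$

This proves (9), with $C=\pi c\langle|G|^\alpha\rangle/2>0$.

The other exponents follow quickly. For any $\Psi$, (16) with $k=2$ shows that stationary 2-planes concentrate on $\eta=0$ as $\Phi\to0$. There, areas grow at mean rate $1$, so $\liminf\Sigma_2\ge1$. Each $\Sigma_k$ is an infimum of finite-time averages that are continuous in $\Phi$, and is therefore upper semicontinuous.

For $\kappa>1$ this gives $\Sigma_2\to1$ and $\limsup\Sigma_4\le-\kappa$. Using $\Sigma_3\to0$ and $\lambda_4\ge(\Sigma_5-\Sigma_3)/2$, we find $\lambda_3\to-1$ and $\lambda_4\to-\kappa$. The first two lines of (10) follow. For $\kappa<1$, the inequality $\lambda_3\ge(\Sigma_5-\Sigma_2)/3$ gives $\liminf\Sigma_3\ge\frac23(1-\kappa)>0$. The exponents stay bounded, so the last line of (10) follows, and the proof is complete.

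Both features of the result have a simple origin. For nonmotile cells in any flow, $e^{-2A_t}$ is the Jacobian of a map of the orientation sphere onto itself, so its mean over the sphere is one. The rare cells that linger upside down exactly cancel gyrotactic damping in the second moment. This is the identity $E(2)=0$, and stretching by the flow then forces $\alpha<2$.

The sign is explained by the integral in (20). A rare episode multiplies the volume by $|1\pm y|$, with either sign equally likely. Episodes with $y<\sqrt2$ contract volume on average, while larger ones stretch and fold it. The two effects balance at $\alpha=1$.

In summary, the codimension of slow gyrotactic swimmers in a white-in-time flow is never asymptotically quadratic in their speed, and the clustering criterion $D_L<3$ fails beyond the finite threshold $\Psi_c$. The quadratic laws of [1,4,5] refer to a different order of limits, in which fast orientation or small Kubo number is taken first. We expect them to describe a wide intermediate range of $\Phi$ when $\Psi$ is small, since overturning is then very rare.

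As a rough indication for turbulence, the value $\lambda\approx0.14/\tau_\eta$ [16], with $\tau_\eta$ the Kolmogorov time, puts the threshold at $B\approx2\tau_\eta$. For $B\approx1$–$6$ s this corresponds to dissipation rates of about $10^{-7}$–$4\times10^{-6}$ W/kg, within the oceanic range quoted in [3].

This last estimate is an extrapolation, because the proof uses the absence of time correlations. The results also concern $D_L$ only. The correlation dimension can be smaller and may have a different threshold. Determining it, and testing (9) in Navier–Stokes turbulence, are natural next steps.

---

[1] W. M. Durham, E. Climent, M. Barry, F. De Lillo, G. Boffetta, M. Cencini and R. Stocker, Nat. Commun. **4**, 2148 (2013).

[2] J. O. Kessler, Nature **313**, 218 (1985); T. J. Pedley and J. O. Kessler, Proc. R. Soc. B **231**, 47 (1987).

[3] F. De Lillo, G. Boffetta and M. Cencini, arXiv:1206.2570; see also F. De Lillo *et al.*, Phys. Rev. Lett. **112**, 044502 (2014).

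[4] I. Fouxon and A. Leshansky, Phys. Rev. E **92**, 013017 (2015).

[5] K. Gustavsson, F. Berglund, P. R. Jonsson and B. Mehlig, Phys. Rev. Lett. **116**, 108104 (2016).

[6] M. Cencini, G. Boffetta, M. Borgnino and F. De Lillo, Eur. Phys. J. E **42**, 31 (2019).

[7] B. Derrida and H. J. Hilhorst, J. Phys. A **16**, 2641 (1983).

[8] G. Genovese, G. Giacomin and R. L. Greenblatt, Commun. Math. Phys. **351**, 923 (2017); F. Comets, G. Giacomin and R. L. Greenblatt, Commun. Math. Phys. **369**, 171 (2019).

[9] G. Falkovich, K. Gawędzki and M. Vergassola, Rev. Mod. Phys. **73**, 913 (2001).

[10] D. M. Lewis, Proc. R. Soc. A **459**, 1293 (2003).

[11] F. Ledrappier and L.-S. Young, Commun. Math. Phys. **117**, 529 (1988); J. Bec, J. Fluid Mech. **528**, 255 (2005).

[12] H. Kesten, Acta Math. **131**, 207 (1973); C. M. Goldie, Ann. Appl. Probab. **1**, 126 (1991).

[13] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Sec. XIII.1.

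[14] D. W. Stroock and S. R. S. Varadhan, Proc. Sixth Berkeley Symp. Math. Statist. Probab. **3**, 333 (1972).

[15] L. Arnold, *Random Dynamical Systems* (Springer, 1998), Ch. 6.

[16] J. Bec, L. Biferale, G. Boffetta, M. Cencini, S. Musacchio and F. Toschi, Phys. Fluids **18**, 091702 (2006).
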